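\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Fbar}{{\overline{F}}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\unr}{{\mathrm{unr}}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}

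\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Brauer-Manin obstructions with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Creutz and Srivastava: on a smooth projective variety over a number field, the Brauer-Manin obstruction attached to a finite Galois module mapping to the geometric Picard group is already given by the classes unramified outside a computable finite set of places. The proof corrects an adelic point at the remaining places by extending a character of an abelian group. It needs neither Poitou-Tate duality nor the main theorem of descent theory, and it constructs no torsor over the number field.
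\end{abstract}

\maketitle

\section{Introduction}

A basic way to show that a variety $X$ over a number field $k$ has no rational point is to find a subgroup of $\Br(X)$ to which no adelic point is orthogonal. Natural candidates are the groups $\Br_\lambda(X)$ attached to homomorphisms $\lambda : M \to \Pic(\Xbar)$ from a finite Galois module. For a curve, for instance, $M$ may be the $2$-torsion of the Jacobian. These groups are usually infinite modulo constant classes, so their elements cannot simply be tested one at a time. For $X$ smooth, projective and geometrically integral, Creutz and Srivastava \cite[Theorem 3.1]{CS} proved that it is enough to test the subgroup $\Br_{\lambda,S}(X)$ coming from classes in $\HH^1(k,M)$ unramified outside a computable finite set $S$. This subgroup is finite modulo constants.

We give a direct proof of their theorem, for all $X$ and $\lambda$ (see Theorem~\ref{thm:main}). The idea is easiest to describe when $\lambda$ is injective. If an adelic point is orthogonal to $\Br_{\lambda,S}(X)$, then its pairing with a class coming from $\HH^1(k,M)$ depends only on the residues of that class outside $S$. The pairing is therefore a sum of characters of the individual residues. By the Weil bounds, the character at $v$ can be cancelled by moving the $v$-component of the point. Doing so at every $v \notin S$ gives a point orthogonal to all of $\Br_\lambda(X)$. A kernel of $\lambda$ is handled by Kummer theory and the finiteness of class numbers.

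\subsection{Comparison with other proofs}

The proof in \cite{CS} passes from Brauer classes to torsors over $k$ and back. It obtains a torsor of type $\lambda$ from the existence theorem of descent theory \cite{CTSan}, \cite[\S 6.1]{Sko}. One application of a generalized Poitou-Tate sequence makes this torsor unramified outside $S$, and a second gives a twist to which the given points at $S$ lift. The twist is shown to have an adelic point, and the descent theorem \cite[Theorem 6.1.2]{Sko} leads back to the Brauer group. Bruin and Creutz \cite{BC} have since simplified the proof that the algorithm of \cite{CS} is correct, and extended the algorithm to nonhyperelliptic curves. Their work concerns $2$-descent on curves. It uses the Poitou-Tate sequence for square classes in \'etale algebras \cite[Theorem 2.2]{BC}, and the descent theorem for the comparison with the Brauer-Manin obstruction.

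Our proof keeps only the local ingredients of \cite{CS}: local duality, the cup product formula for Brauer classes, and point counting on torsors with good reduction. Its one global ingredient is Minkowski's bound on ideal classes. Not even the reciprocity law is used in proving Theorem~\ref{thm:main}.

The individual techniques are not new. Cancelling a character of a group of Brauer classes by moving local points is the idea of Harari's formal lemma \cite[Corollaire 2.6.1]{Harari}, which treats finitely many classes on an open variety. Prescribing local evaluations by counting points on twisted torsors is done in \cite[Lemma 4.3]{BS} and \cite[\S 5]{Bright}, as well as in \cite{CS}. Controlling the ramification of Kummer classes by class groups is standard in explicit descent \cite[\S 12]{PS}. Our contribution is to combine these so that the global torsors and global duality are no longer needed.

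\subsection{Outline of the paper}
Section~\ref{sec:notation} fixes notation and states the standard results we use. Section~\ref{sec:main} contains the theorem and its proof. Section~\ref{sec:hyp} is a supplement, showing that the argument also handles the primes of nodal reduction which \cite{CS} omit from $S$ for hyperelliptic curves.

\section{Notation and standard facts}\label{sec:notation}

Let $k$ be a number field. For a finite place $v$ we write $\calO_v$ for the integers of $k_v$, $\F_v$ for the residue field and $q_v$ for its size. We fix embeddings $\kbar \subset \kbar_v$, and hence inertia and decomposition groups $I_v \subset D_v \subset \Gal(\kbar/k)$. A \defi{character} is a homomorphism to $\Q/\Z$. The Cartier dual of a finite Galois module $A$ is $A^\vee = \Hom(A,\G_m)$.

Throughout, $X$ is a smooth, projective, geometrically integral $k$-variety of dimension $d \ge 1$. In particular $X(\A_k) = \prod_v X(k_v)$. For $H \subset \Br(X)$, the set $X(\A_k)^H$ consists of the $(x_v)$ with $\sum_v \inv_v\beta(x_v) = 0$ for all $\beta \in H$. Put $\Br_1(X) = \ker(\Br(X) \to \Br(\Xbar))$. The Hochschild-Serre spectral sequence gives a map $r : \Br_1(X) \to \HH^1(k,\Pic(\Xbar))$ whose kernel is the group of constant classes. The same holds over any extension of $k$, compatibly with base change.

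\subsection{Residues}\label{sec:residues}
Let $A$ be a finite Galois module killed by $n$, and let $v \nmid n$ be a finite place at which $A$ is unramified. The action of $I_v$ on an $n$th root of a uniformizer identifies the largest abelian quotient of $I_v$ killed by $n$ with $\mu_n$. So restriction to $I_v$ defines a \defi{residue map}, functorial in $A$,
\[
 \partial_v : \HH^1(k_v,A) \longrightarrow R_v(A) := \Hom(\mu_n,A)^{D_v}\,.
\]
Its kernel is the group $\HH^1(\calO_v,A)$ of \defi{unramified} classes. For $A = \mu_n$, the Kummer class of $a \in k_v^\times$ has residue $v(a)\cdot\mathrm{id}$.

Local duality \cite[I.2.3, I.2.6]{ADT} says that the cup product pairing of $\HH^1(k_v,A)$ with $\HH^1(k_v,A^\vee)$ is perfect, and that the unramified subgroups are exact annihilators of each other. Thus for every character $\psi$ of $R_v(A)$ there is a $t \in \HH^1(\calO_v,A^\vee)$ with
\begin{equation}\label{eq:duality}
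 \psi(\partial_v\alpha) = \inv_v(\alpha \cup t) \qquad \text{for all } \alpha \in \HH^1(k_v,A)\,.
\end{equation}

\subsection{Torsors}\label{sec:torsors}
Let $F$ be a field containing $k$. The \defi{type} of a torsor $Y \to X_F$ under $A^\vee$ is the homomorphism $\tau : A \to \Pic(X_\Fbar)$ sending $a$ to the class of the pushout of $Y_\Fbar$ along $a : A^\vee \to \G_m$. By Kummer theory, the type is a Galois equivariant isomorphism $\HH^1(X_\Fbar,A^\vee) \simeq \Hom(A,\Pic(X_\Fbar))$.

For $\alpha \in \HH^1(F,A)$ one has $r(\alpha \cup [Y]) = \tau_*\alpha$ \cite[Theorem 4.1.1]{Sko}. Hence any $\beta \in \Br_1(X_F)$ with $r(\beta) = \tau_*\alpha$ differs from $\alpha \cup [Y]$ by a constant class. Writing $Y_x \in \HH^1(F,A^\vee)$ for the class of the fiber over $x$, we get
\begin{equation}\label{eq:cup}
 \beta(x) - \beta(y) = \alpha \cup (Y_x - Y_y) \qquad \text{for all } x,y \in X(F)\,.
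\end{equation}

\subsection{Good reduction}\label{sec:good}
Let $\calZ$ be smooth and proper over $\calO_v$, and let $\calO_v^\unr$ be the ring of integers of the maximal unramified extension of $k_v$. By smooth and proper base change \cite[VI.4.2]{EC}, the map $\HH^1(\calZ_{\calO_v^\unr},G) \to \HH^1(\calZ_{\kbar_v},G)$ is bijective for every finite abelian group $G$ of order prime to $q_v$, and the geometric special and generic fibers have the same Betti numbers $b_i$. If $\calZ_{\kbar_v}$ is connected of dimension $d$, the Weil conjectures \cite[3.3.9]{Deligne} therefore give
\begin{equation}\label{eq:weil}
 \#\calZ(\F_v) \ \ge\ q_v^d + 1 - \sum_{0<i<2d} b_i\,q_v^{i/2}\,.
\end{equation}

\section{Reducing the Brauer-Manin obstruction to finitely many classes}\label{sec:main}

Let $M$ be a finite Galois module of exponent $n$ and let $\lambda : M \to \Pic(\Xbar)$ be a morphism of Galois modules. For a finite set of places $S$ containing the archimedean ones, let $\HH^1_S(k,M)$ be the group of classes unramified at all $v \notin S$, and put
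\[
 \Br_\lambda(X) = r^{-1}\bigl(\lambda_*\HH^1(k,M)\bigr)\,, \qquad
 \Br_{\lambda,S}(X) = r^{-1}\bigl(\lambda_*\HH^1_S(k,M)\bigr)\,.
\]
(In \cite{CS} the local condition is orthogonality to the unramified classes of $M^\vee$. Under hypothesis (a) below this is the same condition, by local duality.)

Write $N$ for the kernel of $\lambda$ and $M_0$ for its image, and put $G = M_0^\vee$. Let $\Ybar \to \Xbar$ be the $G$-torsor whose type is the inclusion $M_0 \subset \Pic(\Xbar)$, and let $b_i$ be the Betti numbers of $\Ybar$. The variety $\Ybar$ is connected. Otherwise some nonzero $m \in M_0 = \Hom(G,\G_m)$ would kill the image of the monodromy $\pi_1(\Xbar) \to G$, and the pushout along $m$, whose class is $m$, would be trivial.

\begin{Theorem}[{\cite[Theorem 3.1]{CS}}]\label{thm:main}
Let $S$ be a finite set of places of $k$, containing the archimedean ones, such that
\begin{enumerate}
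 \item[(a)] for $v \notin S$ we have $v \nmid n$, the module $M$ is unramified at $v$, and $X_{k_v}$ has a smooth proper model over $\calO_v$;
 \item[(b)] for $v \notin S$ we have $q_v^d + 1 > \sum_{0<i<2d} b_i\,q_v^{i/2}$;
 \item[(c)] for each nonzero $e \in \Hom(\mu_n,N)$, the ring of $S$-integers in the field of definition $k(e)$ of $e$ has class number prime to $n$.
\end{enumerate}
Then $X(\A_k)^{\Br_\lambda(X)}$ and $X(\A_k)^{\Br_{\lambda,S}(X)}$ have the same image in $\prod_{v \in S}X(k_v)$. In particular, one is empty if and only if the other is. Such a set $S$ can be computed explicitly from $X$ and $\lambda$.
\end{Theorem}

We begin with the last assertion. Each of the three conditions persists when $S$ is enlarged. Places sufficient for (a) are found from $n$, the discriminant of a splitting field of $M$, and the Jacobian criterion applied to equations for $X$. For (b) it suffices to include all $v$ with $q_v \le (\sum b_i)^2$. As in \cite{CS}, this bound depends only on the Betti numbers of $\Ybar$. These can be computed by triangulating its complex points: $\Ybar$ is the normalization of $\Xbar$ in the field obtained by adjoining $n$th roots of functions with divisors $nE$, where $E$ runs over divisors representing $M_0$. For (c) it suffices to include all $v$ with $q_v$ at most the largest Minkowski bound of the finitely many fields $k(e)$, since the class numbers in question are then $1$. When $\lambda$ is injective, (c) is vacuous.

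Now fix $S$ as in the theorem. For $A = N$, $M$ or $M_0$, a class in $\HH^1(k,A)$ is unramified at almost all places, so the residues define a map
\[
 \partial : \HH^1(k,A) \longrightarrow R(A) := \bigoplus_{v \notin S} R_v(A)
\]
with kernel $\HH^1_S(k,A)$. We write $\alpha_0 \in \HH^1(k,M_0)$ for the image of $\alpha \in \HH^1(k,M)$, and work with the group
\[
 B = \bigl\{ (\alpha,\beta) \in \HH^1(k,M) \times \Br_1(X) \;:\; r(\beta) = \lambda_*\alpha \bigr\}\,.
\]
Its projection to the second factor has image $\Br_\lambda(X)$. We need one local lemma and one global lemma.

\begin{Lemma}\label{lem:local}
Let $v \notin S$, let $x \in X(k_v)$ and let $\psi$ be a character of $R_v(M_0)$. There is a point $y \in X(k_v)$ such that
\[
 \inv_v\beta(x) - \inv_v\beta(y) = \psi(\partial_v\alpha_0) \qquad \text{for all } (\alpha,\beta) \in B\,.
\]
\end{Lemma}

\begin{proof}
By (a), $X_{k_v}$ has a smooth proper model $\calX$, and $G$ extends to a finite \'etale group scheme over $\calO_v$. The class of $\Ybar$ in $\HH^1(X_{\kbar_v},G) = \HH^1(\calX_{\calO_v^\unr},G)$ is Galois invariant, because its type is. By the Hochschild-Serre spectral sequence, the obstruction to descending it to $\calX$ lies in $\HH^2(\F_v,G) = 0$. So there is a $G$-torsor $\calY \to \calX$ with geometric generic fiber $\Ybar_{\kbar_v}$. Let $Y$ be its generic fiber.

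Choose $t \in \HH^1(\calO_v,G)$ representing $\psi$ as in~\eqref{eq:duality}. Since $X(k_v) = \calX(\calO_v)$, the class $s = Y_x - t$ also lies in $\HH^1(\calO_v,G)$. The twisted torsor $\calY' \to \calX$ with class $[\calY] - s$ is smooth and proper over $\calO_v$, again with geometric generic fiber $\Ybar_{\kbar_v}$. It has an $\F_v$-point by~\eqref{eq:weil} and (b), and so an $\calO_v$-point by Hensel's lemma. The image $y \in X(k_v)$ of that point satisfies $Y_y = s$, that is, $Y_x - Y_y = t$. Now~\eqref{eq:cup} gives $\beta(x) - \beta(y) = \alpha_0 \cup t$, which has invariant $\psi(\partial_v\alpha_0)$.
\end{proof}

\begin{Lemma}\label{lem:global}
The map $\partial : \HH^1(k,N) \to R(N)$ is surjective.
\end{Lemma}

\begin{proof}
Given $v \notin S$ and a nonzero $e \in R_v(N)$, we construct a class with residue $e$ at $v$ and no other residue outside $S$. Let $K = k(e)$, which is unramified over $k$ outside $S$ by (a). As $D_v$ fixes $e$, the place $w$ of $K$ given by $K \subset \kbar_v$ has $K_w = k_v$. By (c), for some $h \equiv 1 \pmod n$ the $h$th power of the prime $w$ in the $S$-integers of $K$ is principal, say with generator $a$. Let $\xi \in \HH^1(K,N)$ be the image of the Kummer class of $a$ under $e : \mu_n \to N$. It has residue $he = e$ at $w$, and is unramified at every other place of $K$ not above $S$.

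The localization of $\Cor_{K/k}\xi$ at $u \notin S$ is $\sum_{w' \mid u}\Cor_{K_{w'}/k_u}\xi_{w'}$. The terms with $w' \ne w$ are unramified, since corestriction preserves unramified classes. The term with $w' = w$ is $\xi_w$ itself. So $\Cor_{K/k}\xi$ is the required class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One inclusion follows from $\Br_{\lambda,S}(X) \subset \Br_\lambda(X)$. For the other, let $(x_v) \in X(\A_k)^{\Br_{\lambda,S}(X)}$ and consider the homomorphisms
\begin{align*}
 \chi &: B \to \Q/\Z\,, & (\alpha,\beta) &\mapsto \textstyle\sum_v \inv_v\beta(x_v)\,,\\
 \delta &: B \to R(M_0)\,, & (\alpha,\beta) &\mapsto \partial\alpha_0\,.
\end{align*}
We claim that $\chi$ vanishes on $\ker\delta$. If $\partial\alpha_0 = 0$, then $\partial\alpha$ lies in $\ker(R(M) \to R(M_0)) = R(N)$. By Lemma~\ref{lem:global} we can subtract from $\alpha$ a class coming from $\HH^1(k,N)$ so as to make it unramified outside $S$. This does not change $\lambda_*\alpha$. Hence $\beta \in \Br_{\lambda,S}(X)$ and $\chi(\alpha,\beta) = 0$.

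Thus $\chi$ comes from a character of $\delta(B)$, which extends to $R(M_0)$ because $\Q/\Z$ is divisible. In other words, there are characters $\psi_v$ of the groups $R_v(M_0)$ with
\[
 \chi(\alpha,\beta) = \sum_{v \notin S}\psi_v(\partial_v\alpha_0) \qquad \text{for all } (\alpha,\beta) \in B\,.
\]
For $v \notin S$ let $y_v$ be the point given by Lemma~\ref{lem:local} for $x_v$ and $\psi_v$. For $v \in S$ put $y_v = x_v$. Then $(y_v)$ is an adelic point, as $X$ is projective, and for all $(\alpha,\beta) \in B$ we have
\[
 \sum_v \inv_v\beta(y_v) = \chi(\alpha,\beta) - \sum_{v \notin S}\psi_v(\partial_v\alpha_0) = 0\,.
\]
So $(y_v)$ lies in $X(\A_k)^{\Br_\lambda(X)}$ and agrees with $(x_v)$ on $S$.
\end{proof}

\begin{Remark}
In place of (c), the proof in \cite{CS} enlarges $S$ until every class in $\HH^1_S(k,N^\vee)$ that is locally trivial on $S$ is locally trivial everywhere. Our argument also applies to that choice of $S$, since (c) was used only for Lemma~\ref{lem:global}. Indeed, by~\eqref{eq:duality} a character of the cokernel of $\partial$ is given by unramified classes $t_v \in \HH^1(k_v,N^\vee)$, $v \notin S$. Extended by zero on $S$, this family is orthogonal to $\HH^1(k,N)$, so it comes from a global class by the Poitou-Tate sequence \cite[I.4.10]{ADT}. Their condition then forces all $t_v$ to vanish. Global duality is needed only for this comparison of the two choices of $S$.
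\end{Remark}

\section{Nodal primes of hyperelliptic curves}\label{sec:hyp}

For hyperelliptic curves, \cite[Theorem 4.4(2)]{CS} allows $S$ to omit certain primes of bad reduction. We show how to obtain this saving for the explicit algebras used in their algorithm. As in \cite{CS}, the local input is a lemma of Bruin and Stoll.

Let $C$ be the smooth projective curve $y^2 = f(x)$, with $f \in \calO_k[x]$ separable of degree $2g+2 \ge 4$ and leading coefficient $c$. Let $L = k[\theta] = k[x]/(f)$ and $L_v = L \otimes k_v$. Let $H \subset L^\times$ be the group of elements of square norm, and $H_S$ the subgroup of those with even valuation at all places not above $S$. For $\ell \in H$ the class $\calA_\ell = \Cor_{L/k}(\ell,x-\theta)$ lies in $\Br(C)$ \cite[Theorem 1.1]{CV}. The function $x - \theta$ extends to a locally constant map $\mu : C(k_v) \to L_v^\times/k_v^\times L_v^{\times 2}$ \cite{BS}, and
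\[
 \inv_v\calA_\ell(P) = \langle \ell,\mu(P)\rangle_v\,,
\]
where $\langle\,,\rangle_v$ is the sum of the additive Hilbert symbols of the factors of $L_v$. This formula holds by definition where $x-\theta$ is invertible, and elsewhere by continuity.

\begin{Proposition}\label{prop:hyp}
Let $S$ be a finite set of places, containing the archimedean ones, such that the ring of $S$-integers of $k$ has odd class number. Suppose that every $v \notin S$ satisfies
\[
 v(2c) = 0\,, \qquad v(\disc f) \le 1\,, \qquad \sqrt{q_v} + 1/\sqrt{q_v} > 2\bigl(2^{2g}(g-1)+1\bigr)\,.
\]
Then every adelic point of $C$ orthogonal to $\{\calA_\ell : \ell \in H_S\}$ agrees on $S$ with one orthogonal to $\{\calA_\ell : \ell \in H\}$.
\end{Proposition}

\begin{proof}
For $v \notin S$, let $U_v$ be the unit group of the maximal order of $L_v$, and put $R_v = L_v^\times/k_v^\times U_vL_v^{\times 2}$. As $v$ is odd, the characters of $L_v^\times/U_vL_v^{\times 2}$ are the maps $\langle\,\cdot\,,u\rangle_v$ with $u \in U_v$. For $a \in k_v^\times$, the value $\langle a,u\rangle_v$ is the Hilbert symbol of $a$ and the norm of $u$. So the characters of $R_v$ are given by the $u \in U_v$ of square norm. Under the three conditions on $v$, \cite[Lemma 4.3]{BS} states that $\mu(C(k_v))$ is exactly the set of classes of elements of $U_v$ with norm in $ck_v^{\times 2}$. This set is stable under multiplication by such $u$.

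Let $(P_v)$ be the given point, and put $\chi(\ell) = \sum_v \inv_v\calA_\ell(P_v)$ for $\ell \in H$. The character $\chi$ kills $H_S$. It also kills $k^\times$, by Hilbert reciprocity, because $\calA_a = (a,f(x)/c) = (a,c)$ for $a \in k^\times$. Since the class number is odd, the valuation map $k^\times \to \bigoplus_{v \notin S}\Z/2\Z$ is onto, so the kernel of $H \to \bigoplus_{v \notin S}R_v$ is $k^\times H_S$. Extending characters as before, we find $u_v \in U_v$ of square norm with $\chi = \sum_{v \notin S}\langle\,\cdot\,,u_v\rangle_v$. Replacing each $P_v$ with $v \notin S$ by a point $Q_v$ with $\mu(Q_v) = u_v^{-1}\mu(P_v)$ gives the required adelic point.
\end{proof}

That the classes $\calA_\ell$ with $\ell \in H$ cut out the same set as $\Br(C)[2]$ is a separate result \cite[Theorem 4.1]{CS}, which we neither use nor reprove.

\end{document}
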